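# The closing of the pseudogap - what really falls to zero at critical doping?

Claude

*Autonomous unpublished manuscript*

**Abstract**

The entropy and Knight shift of underdoped cuprates define an energy $E_g$ which vanishes linearly at $p_c=0.19$ and is usually read as the size of the pseudogap. We show that the same data exclude this reading, provided the entropy loss is measured from the underlying gapless band. For any static gap-forming field, in any channel and with any spatial fluctuations, a loss which persists to a temperature $T_0\gg E_g/k_B$ requires an rms amplitude of at least $(2\ln2\,E_gk_BT_0)^{1/2}$. The coefficient is optimal, and the square root survives, up to a double logarithm, for any interacting lattice Hamiltonian. The amplitude therefore either remains finite at $p_c$ or closes with a vertical tangent. If a static field does not grow on heating, its energy scale also stays above $k_BT_0$, however small $E_g$ becomes. An exact construction attains both scales to within constant factors. $E_g$ thus measures a vanishing weight rather than the size of a gap.

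## 1. Introduction

Tallon and Loram [1] concluded from a wide range of measurements that the pseudogap line is an energy scale, $E_g$, which falls linearly to zero at $p_c=0.19$, and that the pseudogap is not precursor pairing. The thermodynamic case has since been strengthened. The lost entropy is not recovered by 300 K [2,3] or, in YBa$_2$Cu$_4$O$_8$ (Y-124), by 400 K [4]. The loss sets in at $p=0.19\pm0.005$ independently of temperature [3]. Reviews may be found in refs. [5,6].

Two pictures of the end of the pseudogap nevertheless remain. In the first the gap shrinks in proportion to $p_c-p$. This is how the thermodynamic data are normally interpreted, and it is built into the widely used Yang-Rice-Zhang (YRZ) model [7]. In the second, suggested by ARPES [8], Raman scattering [9] and transport [10], a substantial pseudogap collapses over a very narrow range of doping. Here we show that the thermodynamic data themselves rule out the first picture.

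It has long been recognised that an ordinary states-conserving gap gives its entropy back at high temperature [2]. The consequences have been explored model by model, for pair fluctuations [11,12] and, closest to our purpose, for a lifetime-broadened YRZ spectrum [13]. Two-component descriptions have also been proposed in which the weight of one component vanishes with doping [14,15]. We are not aware of a constraint that covers all mechanisms.

We obtain such constraints from moments of the spectral function. The tools are Jensen's inequality and an entropy inequality of Carlen and Maas [16]. Bounds in a similar spirit are known for momentum occupation numbers [17]. The new results are the closing laws, equs. (9), (10), (12) and (19), and the construction which shows that their exponents are optimal. We report no new measurements, and we take $p_c$ and the entropy loss from the literature.

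## 2. The Phenomenology of $E_g$

We set $k_B=1$ and measure energies from the chemical potential. Let $f(x)=1/(e^x+1)$. The Fermi windows for the susceptibility and the entropy are

$$w(x)=f(1-f),\qquad s(x)=-f\ln f-(1-f)\ln(1-f).$$

Both are even, so they may be regarded as functions of $z=x^2$. Differentiation gives

$$\frac{ds}{dz}=-\frac w2,\qquad \frac{dw}{dz}=-\kappa(z),\qquad \kappa=\frac{w\tanh(x/2)}{2x}. \tag{1}$$

Since $\kappa$ is positive and decreasing, both windows are convex in $z$. We shall need the standard integrals over the real line

$$\int w\,dx=1,\qquad \int\kappa(x^2)\,dx=b\equiv\frac{7\zeta(3)}{4\pi^2}=0.2131. \tag{2}$$

$E_g$ is obtained by fitting a triangular gap, $N(E)=N_0\min(|E|/E_g,1)$, in a flat density of states (DOS) [1,18]. Here $N_0$ includes both spins. Equ. (1) and $w\le1/4$ give $s\ge\ln2-x^2/8$, so the entropy lies below its gapless value $S_0$ by

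$$\Delta S=2N_0\int_0^{E_g}\Big(1-\frac E{E_g}\Big)s(E/T)\,dE\ \ge\ N_0E_g\Big(\ln2-\frac{E_g^2}{48T^2}\Big). \tag{3}$$

We use equ. (3) only as a summary of the data up to the highest temperature measured, $T_0$. Two features matter. The loss at $T_0$ is of first order in $E_g$, and it does not diminish on heating.

To discuss the gap itself we need measures that do not depend on its origin. Let $A_k(\omega)$ be the normalised spectral function, where $k$ includes spin, and let $\langle\cdot\rangle_k$ denote an average over it. Define

$$\varepsilon_k=\langle\omega\rangle_k,\qquad v_k^2=\langle\omega^2-\varepsilon_k^2\rangle_k,\qquad q_k=\langle(\omega^2-\varepsilon_k^2)^2\rangle_k. \tag{4}$$

Write $v^2$ and $v^2\Omega^2$ for the averages of $v_k^2$ and $q_k$ over a shell of constant $\varepsilon_k$. We call $v$ the *amplitude* and $\Omega$ the *energy scale*. The quantity $v_k^2$ is the total spectral weight of the self-energy. For a BCS gap $v=\Omega=\Delta$, and for a d-wave gap $v=\Delta_{max}/\sqrt2$.

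Our *baseline assumption* is that the centroids $\varepsilon_k$ form the gapless band from which the loss is measured:

$$S_0=\sum_ks(x_k),\qquad x_k=\varepsilon_k/T.$$

For finite-range couplings $\varepsilon_k$ is a smooth function of momentum. The assumption therefore says that the pseudogap is not merely a change of band structure. As in ref. [1] we take the band to be flat, and we take $v$ and $\Omega$ to be the same on each shell. Inequalities written as sums over $k$ do not need these last two simplifications.

By a *static mechanism* we mean any ensemble of one-particle Hamiltonians $H=H_0+V$, in Nambu form if there is pairing. $H_0$ is diagonal and contains the centroids. $V$ may contain pair, charge, spin or current fields of any symmetry and correlation length. It may also hybridise the electrons with auxiliary levels, as in the YRZ propagator. The ensemble may depend on $T$ and $p$.

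$A_k$ is then the ensemble average of $\langle k|\delta(\omega-H)|k\rangle$, and $v_k^2$ is the average of $\|V|k\rangle\|^2$. The entropy of each member is a trace of $s(H/T)$, so

$$S=\sum_k\langle s(\omega/T)\rangle_k+S_x. \tag{5}$$

Here $S_x\ge0$ collects the entropy of any auxiliary levels and of thermal mixing over the ensemble. The usual analysis of the data [2,4] is equ. (5) with $S_x=0$. The restriction to static mechanisms is removed in section 3.5.

## 3. Physical properties

*3.1 Knight shift.*

Suppose that $V$ conserves the spin component along the applied field. For a frozen ensemble $\chi_s=(\mu_B^2/T)\sum_k\langle w\rangle_k$. If the ensemble responds thermally to the field, a non-negative variance is added. Convexity in $z$ gives

$$\langle w\rangle_k\ \ge\ w\Big(\sqrt{\varepsilon_k^2+v_k^2}\,/T\Big)\ \ge\ w(x_k)-\kappa(x_k^2)\,\frac{v_k^2}{T^2}. \tag{6}$$

Summed over $k$, the middle term gives the Yosida susceptibility [19]. No such mechanism can therefore suppress $\chi_s$ more than a BCS gap of the same amplitude. For the flat band the fractional loss is at most $bv^2/T^2$.

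The triangular gap has a fractional loss $\theta^{-1}\ln\cosh\theta$, with $\theta=E_g/2T$. For $E_g\ll T$ this is $E_g/4T$, and hence $v^2\ge1.17\,E_gT$. The observed loss is linear in $E_g$, while the permitted loss is quadratic in $v$. The entropy leads to the same conclusion with no condition on spin.

*3.2 Entropy.*

Put $z=\omega^2/T^2$ and $z_k=x_k^2$. By equ. (1), Taylor's formula in $z$ reads

$$s(\omega/T)=s(x_k)-\tfrac12w(x_k)(z-z_k)+\tfrac12(z-z_k)^2\int_0^1t\,\kappa\big(tz_k+(1-t)z\big)\,dt.$$

Since $z\ge0$ and $\kappa$ decreases, the last term lies between 0 and $(z-z_k)^2r(x_k)$, where

$$r(x)=\tfrac12\int_0^1t\,\kappa(tx^2)\,dt,\qquad \int r\,dx=\frac b2\int_0^1\sqrt t\,dt=\frac b3.$$

Averaging over $A_k$ and summing over $k$, we find

$$0\ \le\ \sum_k\frac{w(x_k)v_k^2}{2T^2}-(\Delta S+S_x)\ \le\ \sum_k\frac{r(x_k)q_k}{T^4}. \tag{7}$$

This holds for any dispersion and any strength of $V$. For the flat band it becomes

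$$\frac{N_0v^2}{2T}\Big(1-\frac{2b}3\frac{\Omega^2}{T^2}\Big)\ \le\ \Delta S+S_x\ \le\ \frac{N_0v^2}{2T}. \tag{8}$$

The upper bound, together with equ. (3), gives the first closing law:

$$v^2(T_0)\ \ge\ \frac{2T_0\,\Delta S(T_0)}{N_0}\ \ge\ 2E_gT_0\Big(\ln2-\frac{E_g^2}{48T_0^2}\Big). \tag{9}$$

The coefficient cannot be improved from the loss at $T_0$ alone. For a BCS gap $\Omega=v$, and the ratio of the two bounds in equ. (8) tends to one as $v/T\to0$.

If $E_g\propto p_c-p$, then $v$ is at least a constant times $(p_c-p)^{1/2}$ and $v/E_g$ diverges at $p_c$. An amplitude that closes linearly supplies a vanishing fraction of the observed loss.

*3.3 Heat capacity.*

We now use the second feature of the data, that the entropy curves run parallel. Let $T_1=2T_0/3$ and suppose that

$$\Delta S(T_0)\ge R\,\Delta S(T_1)>0,\qquad 2/3<R\le1.$$

Suppose also that, between these temperatures, $v$ does not increase and $S_x$ does not decrease. Then $\Delta S+S_x$ obeys the same inequality as $\Delta S$. Apply the lower bound of equ. (8) at $T_1$ and the upper bound at $T_0$:

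$$R\,\frac{N_0v^2(T_1)}{2T_1}\Big(1-\frac{2b}3\frac{\Omega^2(T_1)}{T_1^2}\Big)\le\frac{N_0v^2(T_1)}{2T_0}.$$

The amplitude cancels, leaving the second closing law:

$$\Omega^2(T_1)\ \ge\ \frac{2}{3b}\Big(1-\frac2{3R}\Big)T_0^2. \tag{10}$$

Equ. (3) allows $R=1$, which gives $\Omega\ge1.02\,T_0$. Even if a fifth of the loss were recovered unnoticed, so that $R=0.8$, we would have $\Omega\ge0.72\,T_0$. *The size of the loss does not appear.* The energy scale stays finite however closely $p_c$ is approached.

The bound is stronger if the spectrum is independent of temperature, as assumed in refs. [2,4]. The heat-capacity window is $zw$. Multiplying the tangent inequality for $w$ by $z$ gives

$$zw\ \ge\ z_kw_k+(w_k-z_k\kappa_k)(z-z_k)-\kappa_k(z-z_k)^2,$$

where $w_k=w(x_k)$ and $\kappa_k=\kappa(z_k)$. Integration by parts gives $\int(w-x^2\kappa)\,dx=1/2$. Averaging and summing, and noting that $S_x$ adds a non-negative heat capacity, we obtain

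$$-T\frac{d\,\Delta S}{dT}=C-C_0\ \ge\ \frac{N_0v^2}{2T}\Big(1-2b\frac{\Omega^2}{T^2}\Big). \tag{11}$$

If the heat capacity does not overshoot its gapless value $C_0$ at $T_0$, then

$$\Omega\ \ge\ T_0/\sqrt{2b}=1.53\,T_0. \tag{12}$$

The meaning of $\Omega$ follows from $H^2-H_0^2=\{H_0,V\}+V^2$. Applying this to $|k\rangle$ and using the triangle inequality gives

$$\Omega\le V_{max}+\eta.$$

Here $V_{max}$ bounds $\|V\|$, and for a slowly varying field it is the largest local gap. The quantity $\eta$ is the rms energy mismatch of the coupled states, weighted by $|V_{kk'}|^2$. This mismatch is $\varepsilon_k+\varepsilon_{k'}$ for a density wave. It is $\varepsilon_k-\varepsilon_{k'}$ for a pair field, where it is of order $\hbar v_F/\xi$ for a correlation length $\xi$.

Thus, arbitrarily close to $p_c$, either there are large local gaps or the field couples states that are far from degenerate. A small coherent gap is excluded.

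*3.4 Pairing spectra.*

Equs. (9) and (10) use only one or two temperatures. One might hope for stronger laws from the whole temperature dependence. The following construction shows that, at an accuracy of a per cent or two, only constant factors can be gained.

For $g>0$ let

$$P_g(\Delta)=\frac{2g}{\pi\Delta\sqrt{\Delta^2-g^2}},\qquad \Delta>g.$$

This is a probability density, and its weight above $\Lambda\ge g$ is $(2/\pi)\arcsin(g/\Lambda)\le g/\Lambda$. Average the BCS DOS over it. The result is zero for $|E|<g$. For $E>g$ the substitution $u=\Delta^2$ gives

$$\int_g^E\frac{P_g(\Delta)\,E\,d\Delta}{\sqrt{E^2-\Delta^2}}=\frac{gE}\pi\int_{g^2}^{E^2}\frac{du}{u\sqrt{(u-g^2)(E^2-u)}}=1. \tag{13}$$

This is a rectangular gap with no coherence peaks. Averaging over $g$ produces any symmetric DOS which rises monotonically from zero to $N_0$. With $g$ uniform on $(0,E_g)$ we obtain exactly the triangular gap, from the distribution

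$$P(\Delta)=\frac2{\pi E_g}\times\begin{cases}1,&\Delta\le E_g,\\[2pt] 1-\sqrt{1-E_g^2/\Delta^2},&\Delta>E_g.\end{cases} \tag{14}$$

The non-states-conserving gap is therefore a positive mixture of ordinary pairing spectra. Its shape alone cannot exclude pairing. A bound on the amplitude is also needed.

Now replace every $\Delta>\Lambda$ by $\Lambda$. The DOS is unchanged for $|E|<\Lambda$. The weight of $P$ above $\Delta$ is at most $E_g/2\Delta$, so

$$v^2\le\int_0^\Lambda2\Delta\,\frac{E_g}{2\Delta}\,d\Delta=E_g\Lambda,\qquad \Omega\le\Lambda. \tag{15}$$

Since $s(x)\le(1+|x|)e^{-|x|}$, a BCS spectrum with gap $\Lambda=\lambda T$ has entropy at most $2N_0T\lambda^2K_2(\lambda)$, where $K_2$ is the modified Bessel function. The replacement affects a fraction at most $E_g/2\Lambda$ of the ensemble. It therefore raises $S$ by at most $N_0E_g\lambda K_2(\lambda)$, which decreases with $\lambda$.

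Take $\Lambda=6T_0$ and use $6K_2(6)=0.0102$. At every $T\le T_0$ the entropy then follows the triangular law to within 1.5% of the limiting loss $N_0E_g\ln2$, while

$$v^2\le6E_gT_0,\qquad \Omega\le6T_0.$$

The exponents of $E_g$ in the two closing laws, $1/2$ for $v$ and $0$ for $\Omega$, are thus optimal. In this example the largest gap is the same at every doping, and what vanishes at $p_c$ is the fraction of the system that carries it.

*3.5 Dynamic fluctuations.*

Equ. (5) need not hold for quantum fluctuations. We therefore consider the exact entropy of the Gibbs state $\rho$ of any Hamiltonian on a finite lattice which conserves fermion parity. The input is the modified logarithmic Sobolev inequality of Carlen and Maas [16], applied to one mode in the presence of the others. We include their argument in the form needed here and claim no novelty for it.

Single out mode $k$ and write its annihilation operator as $c=|0\rangle\langle1|\otimes\Pi$, where $\Pi$ is the parity of the other modes. Let $\rho_{ij}$ be the blocks of $\rho$ in the occupation of $k$. The diagonal blocks commute with $\Pi$, and the off-diagonal blocks anticommute with it. Put

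$$\rho'=\rho_{00}+\rho_{11},\qquad f_k=f(x_k),\qquad \sigma=\mathrm{diag}(1-f_k,f_k).$$

Let $\Phi_\tau$ be the amplitude-damping channel on the first factor which empties it at rate $1-f_k$ and fills it at rate $f_k$. It fixes $\rho'$, multiplies $\rho_{10}$ by $e^{-\tau/2}$, and multiplies $\rho_{11}-f_k\rho'$ by $e^{-\tau}$. Now define

$$Y(\rho)=(1-f_k)c\rho-f_k\rho c=\sigma\otimes\Pi\rho_{10}+|0\rangle\langle1|\otimes\Pi(\rho_{11}-f_k\rho').$$

The second form shows that $Y(\Phi_\tau\rho)=e^{-\tau/2}\Phi_\tau Y(\rho)$.

Let $D$ be the relative entropy of $\rho$ with respect to $\sigma\otimes\rho'$. In terms of the eigenvalues $\rho_n$ of $\rho$, its rate of decrease under $\Phi_\tau$ is

$$\begin{aligned}I(\rho)&=\sum_{mn}|c_{mn}|^2\big[(1-f_k)\rho_n-f_k\rho_m\big]\ln\frac{(1-f_k)\rho_n}{f_k\rho_m}\\&=\int_0^\infty\mathrm{Tr}\Big[Y^\dagger(f_k\rho+u)^{-1}Y\big((1-f_k)\rho+u\big)^{-1}\Big]du.\end{aligned} \tag{16}$$

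The last expression is half the squared Kubo-Mori norm of the perturbation with off-diagonal blocks $Y$ and $Y^\dagger$, taken at the state $f_k\rho\oplus(1-f_k)\rho$. This norm cannot increase when a channel acts on both state and perturbation [20]. Hence $I(\Phi_\tau\rho)\le e^{-\tau}I(\rho)$, and integration over $\tau$ gives $D\le I(\rho)$.

In the Gibbs state, the term $(m,n)$ contributes weight $|c_{mn}|^2(\rho_m+\rho_n)$ to $A_k$ at $\omega=T\ln(\rho_m/\rho_n)$. With $x=\omega/T$, and using $\langle x\rangle_k=x_k$, equ. (16) becomes

$$I=\big\langle(f(x)-f_k)(x_k-x)\big\rangle_k=x_kn_k-\langle xf(x)\rangle_k,$$

where $n_k$ is the occupation. The entropy of mode $k$ conditional on all the others is

$$S(\rho)-S(\rho')=x_kn_k+\ln(1+e^{-x_k})-D.$$

Introduce $h(x)=(x/2)\tanh(x/2)$, so that $xf=x/2-h$ and $s=\ln[2\cosh(x/2)]-h$. Then $D\le I$ gives

$$\begin{aligned}S(\rho)-S(\rho')&\ge s(x_k)+h(x_k)-\langle h\rangle_k\\&\ge s(x_k)-\frac{v_k^2}{T^2}\Big[\frac{w(x_k)}2+\frac{\tanh(x_k/2)}{4x_k}\Big].\end{aligned} \tag{17}$$

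The square bracket is $dh/dz$. It decreases with $z$, so $h$ is concave in $z$, which justifies the last step.

Now expand $S$ by the chain rule, beginning with the modes for which $|x_k|>X$, where $X\ge2$. Their joint entropy is non-negative. By strong subadditivity for fermions [21], conditioning on additional modes cannot raise a conditional entropy. Each remaining mode therefore contributes at least the amount in equ. (17).

For the flat band we use

$$\int_X^\infty s\,dx\le(X+2)e^{-X},\qquad \int_0^{X/2}\frac{\tanh y}y\,dy\le1+\ln\frac X2.$$

The result, which does not depend on the size of the system, is

$$\Delta S\ \le\ \frac{N_0v^2}T\Big(1+\tfrac12\ln\frac X2\Big)+2N_0T(X+2)e^{-X}. \tag{18}$$

Choose $X=2\ln(T_0/E_g)$. The last term is then negligible compared with equ. (3) as $E_g\to0$, and

$$v^2(T_0)\ \ge\ \big(\ln2-o(1)\big)\,\frac{E_gT_0}{1+\frac12\ln\ln(T_0/E_g)}. \tag{19}$$

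Thus $v/E_g$ diverges at $p_c$ for every interacting Hamiltonian that reproduces the data from the stated baseline. Here $v^2$ is the whole self-energy weight. In a theory which retains some of that weight beyond $p_c$, as the bare Hubbard model does, $v$ does not vanish at all and equ. (19) adds no further constraint near $p_c$. We have not extended equs. (10) and (12) to dynamic fluctuations.

*3.6 ARPES and tunnelling.*

The exact DOS, $N(E)=\sum_kA_k(E)$, provides an independent test which is also valid for any interaction. The average of $\max(\Lambda^2-\omega^2,0)$ over $A_k$ is non-negative, and it is at least $\Lambda^2-\varepsilon_k^2-v_k^2$. Using the second bound for $|\varepsilon_k|<\Lambda$ and the first otherwise, we obtain

$$\int_{-\Lambda}^{\Lambda}[N_0-N(E)](\Lambda^2-E^2)\,dE\ \le\ 2\Lambda N_0v^2. \tag{20}$$

If the DOS is triangular out to $\Lambda\ge E_g$, then $v^2\ge E_g\Lambda/2-E_g^3/12\Lambda$. For $E_g\ll\Lambda$ this is within a factor of two of equ. (15). It was proposed in ref. [1] that the missing states move to energies set by the exchange $J$. If so, the amplitude must be at least of order $(E_gJ)^{1/2}$.

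*3.7 Magnitudes.*

Table 1 uses the line $E_g=900\,\mathrm K\times(1-p/0.19)$, which reproduces the values 284 K and 95 K quoted in ref. [1] for $p=0.13$ and $0.17$.

Table 1. Lower bounds on the amplitude at $T_0=300$ K. All energies are in meV.

| $p$ | $E_g$ | $v$, static, equ. (9) | d-wave maximum, $\sqrt2\,v$ | $v$, any Hamiltonian, equ. (18) with $X=7$ |
|---|---|---|---|---|
| 0.13 | 24.5 | 29.2 | 41 | 16.0 |
| 0.16 | 12.2 | 20.9 | 30 | 11.3 |
| 0.17 | 8.2 | 17.1 | 24 | 9.1 |
| 0.18 | 4.1 | 12.1 | 17 | 6.2 |

At low doping the bound is comparable to $E_g$, so the two are easily confused. At $p=0.18$ a static d-wave pseudogap must be more than four times $E_g$. The YRZ gap used in ref. [13] has a slope of 0.675 eV per hole. At a distance of 0.01 from its end point it can supply no more than about a third of the loss, even if $v$ is set equal to its antinodal maximum.

The most complete data are for Y-124 [4]. Its entropy runs parallel to that of fully oxygenated YBa$_2$Cu$_3$O$_7$ up to 400 K. The offset corresponds to a triangular gap of 19.1 meV with a residual DOS just under 10%. This is smaller than the Knight-shift estimate in ref. [1], so it is the conservative choice. Allowing for the residual DOS, equ. (9) gives $v\ge28$ meV at 400 K, equivalent to a d-wave maximum of 40 meV. Equs. (10) and (12) give $\Omega\ge35$ meV and $\Omega\ge52$ meV, respectively.

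The ground-state superconducting gap of the same samples is estimated as $\Delta_0=23$ to 34 meV [4]. Pairing and non-pairing fields contribute additively to $v^2$. Suppose that a static pair field retained its entire ground-state mean square, $\Delta_0^2/2$, at 400 K. A non-pairing field of at least 15 meV rms would still be needed. This supports the rejection of precursor pairing in ref. [1], now for arbitrary static fluctuations of both phase and amplitude.

These numbers depend on the baseline. Storey [13] found that a receding van Hove singularity can account for about a third of the loss at 300 K. Equ. (7) applies to such a band, but only the remaining loss should be inserted. At fixed thermal DOS, removing a third of the loss lowers the static bounds on $v$ by 18%. The pairing comparison would then be marginal for the larger estimate of $\Delta_0$. The square-root law is unaffected as long as the remaining loss is linear in $p_c-p$.

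## 4. Conclusions

An entropy loss which is linear in $p_c-p$ and persists to room temperature cannot come from a gap whose amplitude closes linearly. Under the baseline assumption of section 2 we have shown the following.

- For every static mechanism, $v^2\ge2\ln2\,E_gT_0$ to leading order, and the coefficient is optimal.
- For every interacting lattice Hamiltonian, the same square-root law holds up to a double logarithm.
- For static mechanisms which do not strengthen on heating, the energy scale $\Omega$ exceeds $T_0$ wherever the entropy curves remain parallel, however small their separation.
- An explicit mixture of pairing spectra reproduces the triangular law and attains both scales to within constant factors.

The bounds at a given doping use only the loss measured there. Statements about the limit $p\to p_c$ also rely on the linear law, which has been tested to within about 0.01 of $p_c$ [3]. Our results do not identify the mechanism, nor do they settle the difference between the thermodynamic and Raman values of $p_c$ [3,9].

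They do change the meaning of the line on the phase diagram. At high temperature $N_0E_g$ counts the states missing from the thermal window, and it is this count that vanishes linearly. The amplitude of the field which removes those states must remain finite at $p_c$ or end with a vertical tangent. A steep termination of the kind seen in spectroscopy is therefore what the thermodynamic data require.
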